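# The sample complexity of learning a convex class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecué and Mendelson asked for the best accuracy and confidence attainable when learning a convex class under squared loss, and whether empirical risk minimization (ERM) attains them. Known upper bounds use Gaussian or Rademacher averages, known lower bounds use local entropy, and the gap can be infinite. We determine the sample complexity of every convex class satisfying an $L_4$–$L_2$ norm equivalence, at every noise level. For arbitrary targets it is given, up to a squared logarithm of the noise-to-accuracy ratio, by a Gaussian width computed at finite resolution. For well-specified targets, and for low noise, our bounds match up to constants. We also prove that ERM is minimax optimal for every convex subgaussian class once the sample size exceeds a multiple of the dimension.

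## 1. Introduction

### 1.1 Setting

Let $X\sim\mu$. Write $\|\cdot\|$ and $D$ for the norm and closed unit ball of $L_2(\mu)$. Let $F\subset L_2(\mu)$ be closed, convex and separable, with diameter $\Delta\in(0,\infty]$. We assume
$$\|h\|_{L_4}\le L\|h\|\qquad(h\in F-F).\tag{A}$$
The span of $F-F$ is the union of its dilates, so by Fatou's lemma (A) holds on the closed span $\mathcal H$. Constants $c,C,\kappa>0$ depend only on $L$ unless stated otherwise.

For a target $Y\in L_2$, let $f^*$ minimize $\mathbb E(Y-f(X))^2$ over $F$. By convexity, the excess risk satisfies
$$\mathcal E(f):=\mathbb E(Y-f(X))^2-\mathbb E(Y-f^*(X))^2\ \ge\ \|f-f^*\|^2\qquad(f\in F).\tag{1}$$

Fix $\sigma\ge0$ and $0<\delta\le1/4$, and put $t=\log(1/\delta)$. We consider two families of targets:

- $\mathcal Y_{\rm all}$ consists of all targets with $\|Y-f^*(X)\|_{L_4}\le\sigma$.
- $\mathcal Y_{\rm reg}$ consists of those that are also well specified: $\mathbb E[Y|X]=f^*(X)$.

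As in the source paper [LM], a *procedure* maps $N$ independent copies of $(X,Y)$ to an element of $F$. It may be randomized, and may depend on $F$, $\mu$ and the numerical parameters.

Let $N_{\rm all}(r)$ be the least $N\ge t$ for which some procedure has $\mathcal E(\hat f)\le r^2$ with probability at least $1-\delta$, for every target in $\mathcal Y_{\rm all}$. Define $N_{\rm reg}(r)$ likewise. The convention $N\ge t$ only excludes confidence levels beyond $1-e^{-N}$.

Let $w(A)=\mathbb E\sup_{a\in A}G_a$ be the Gaussian width, where $G$ is the isonormal process. For infinite $A$, take the supremum over finite subsets. Let $M(A,v)$ be the largest size of a subset of $A$ with pairwise distances greater than $v$. Put
$$F_{f,r}=(F-f)\cap rD,\qquad H(r)=\sup_{f\in F}\log M(F_{f,r},r/2).$$

### 1.2 Previous results

The literature is cited from memory.

**Upper bounds.** For subgaussian classes and noise, [LM] shows that ERM has accuracy $r^2$ once
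$$N\ge C\,\frac{(r+\sigma)^2}{r^4}\Big(w\big((F-F)\cap rD\big)^2+r^2t\Big).\tag{2}$$
Lugosi and Mendelson [LuM] treated heavy tails, with bounds involving Rademacher averages. Bartl and Mendelson [BM] obtained the Gaussian bound (2) under fourth-moment assumptions, given approximate knowledge of the $L_2$ distances. This is the best general bound I know for arbitrary targets.

**Lower bounds.** The classical lower bound has order $(\sigma^2/r^2)(H(r)+t)$; see [YB, LM]. Local entropy characterizes the convex Gaussian sequence model [N]. Mendelson [M17] showed that it also governs subgaussian classes with independent noise, and closed the low-noise gap "almost completely", in the words of [LM]. Rakhlin, Sridharan and Tsybakov [RST] showed by example that arbitrary targets can be harder than well-specified ones.

**ERM.** At constant confidence, [LM] proves optimality when Sudakov's inequality is sharp at the relevant scale. In well-specified models, least squares can be polynomially suboptimal [Ch].

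### 1.3 New results

Define the **Gaussian width at resolution $u$** by
$$w_u(K)=\inf\{w(A):K\subset A+uD\},\qquad W(r,u)=\sup_{f\in F}w_u(F_{f,r}).$$

**Theorem 1 (arbitrary targets).** There are $\kappa,c,C$ such that for every $r>0$, with
$$u=\frac{\kappa r^2}{r+\sigma},\qquad\rho=\min(r,\Delta),$$
we have
$$N_{\rm all}(r)\le C\left[\frac{W(r,u)^2}{u^2}+\Big(1+\frac{\rho^2}{u^2}\Big)t\right],$$
$$N_{\rm all}(cr)\ge c\left[\frac{W(r,u)^2}{u^2\log^2(2+\sigma/r)}+\Big(1+\frac{\rho^2}{u^2}\Big)t\right].$$

Both bounds hold for each individual pair $(F,\mu)$. The upper bound is never worse than (2), up to constants. It is finite for every compact class, whereas (2) can be infinite.

**Theorem 2 (well-specified targets).** For all $0<r\le\Delta$ and all $\sigma\ge0$,
$$c\,N_{\rm reg}(r)\le\Big(1+\frac{\sigma^2}{r^2}\Big)\big(H(r)+t\big)\le C\,N_{\rm reg}(cr).$$

The main new ingredient is a sharp lower bound without noise (Theorem 8), which needs no assumption on $\mu$.

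**Theorem 3 (optimality of ERM).** Suppose $\|h\|_{\psi_2}\le L\|h\|$ on $F-F$. Consider all targets with $\|Y-f^*(X)\|_{\psi_2}\le\sigma$, where $\sigma>0$. Let $N\ge C(\dim\mathcal H+t)$ and
$$r_*=\inf\Big\{r>0:\ \sigma\big(W(r,0)+\min(r,\Delta)\sqrt t\big)\le r^2\sqrt N\Big\}.$$
At confidence $1-\delta$, ERM has accuracy $Cr_*^2$, and no procedure has accuracy better than $cr_*^2$.

For symmetric $F$ and constant $\delta$, $r_*$ is equivalent to the fixed point $s_N^*(1/\sigma)$ of [LM]. So in this range their upper bound is optimal for every such class, with no condition on Sudakov's inequality.

**Corollary 4.** Fix $\sigma>0$ and $\delta$. Suppose (A) holds and $\log M(F,v)\asymp v^{-p}$ as $v\to0$, where $0<p\ne2$. Then, as $r\to0$,
$$N_{\rm reg}(r)\asymp r^{-(2+p)},\qquad N_{\rm all}(r)\asymp r^{-\max(2+p,\,2p)}.$$
Here the constants may depend on everything except $r$.

Thus, for *every* such class with $p>2$, the optimal excess risk is $N^{-1/p}$ for arbitrary targets and $N^{-2/(2+p)}$ for well-specified ones.

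**Scope.** The procedures of Theorems 1 and 2 use the $L_2(\mu)$ distances on $F$. The lower bounds for arbitrary targets use that the output lies in $F$. The logarithm in Theorem 1 cannot be replaced by a constant (Section 8), and I do not obtain a constant-factor formula covering every case.

## 2. Standard tools

**(T1) Gaussian processes** [T]. For finite $A$, $w(A)\le\max_{a\in A}\|a\|\sqrt{2\log|A|}$. The Sudakov and Dudley inequalities state that
$$cv\sqrt{\log M(A,v)}\le w(A)\le C\int_0^\infty\sqrt{\log M(A,z)}\,dz.$$
If $w(A)<\infty$, the majorizing measure theorem gives sets $A_n\subset A$ with $|A_n|\le2^{2^n}$ and
$$\sup_{a\in A}\sum_{n\ge0}2^{n/2}\operatorname{dist}(a,A_n)\le Cw(A).$$

**(T2) Median of means.** For $1\le\lambda\le N/16$, the median of $\lceil8\lambda\rceil$ block means estimates $\mathbb E\phi$ within $C\|\phi\|_{L_2}\sqrt{\lambda/N}$, with probability at least $1-e^{-\lambda}$.

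**(T3) Lower isometry** [O]. Let $P_N$ denote the empirical mean. If $E\subset\mathcal H$ is a subspace and $N\ge C(\dim E+t)$, then with probability at least $1-\delta/4$, we have $\|h\|^2\le2P_Nh^2$ for all $h\in E$.

**(T4) Multiplier inequality** [M16, Theorem 4.4]. Let $0\in K\subset bD$ be $L$-subgaussian, let $N\ge t$, and let $\xi$ be a random variable, possibly dependent on $X$. With probability at least $1-\delta/2$,
$$\sup_{h\in K}|(P_N-\mathbb E)\xi h|\le C\|\xi\|_{\psi_2}\,\frac{w(K)+b\sqrt t}{\sqrt N}.$$

**(T5) Information inequalities.** For any event $B$,
$$\mathrm{KL}(P\|Q)\ge P(B)\log(1/Q(B))-\log2.$$
If $P(B)\ge1-\delta$ and $Q(B)\le\delta$, then $\mathrm{KL}(P\|Q)\ge(1-2\delta)\log\frac{1-\delta}{\delta}\ge3t/8$. If a uniform element $Z$ of a finite set $S$ can be recovered from $U$ with probability $3/4$, Fano's inequality gives $\frac34\log|S|\le I(Z;U)+\log2$.

We record two consequences. Moving each point of a separated set by at most $u$ and applying Sudakov's inequality gives
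$$w_u(K)\ge cv\sqrt{\log M(K,v)}\qquad(u\le v/4).\tag{3}$$
For $s\ge r$, convexity gives $F_{f,s}\subset(s/r)F_{f,r}$. Hence
$$H(s)\le H(r),\qquad W(s,us/r)\le(s/r)W(r,u).\tag{4}$$

## 3. The upper bounds

We chain robust mean estimators, as in [BM], but stop the chain at the resolution the sample can support. We then localize through nets, following Le Cam and Birgé.

**Lemma 5.** Let $K\subset bD$ be closed and convex, with $0\in K$. Let $(\phi_h)_{h\in K}$ be known functions of $(X,Y)$ with $\phi_0=0$ and $\|\phi_h-\phi_{h'}\|_{L_2}\le\Lambda\|h-h'\|$. For $v>0$ and $1\le\lambda\le N/128$, there are estimates $\hat m(h)$ such that, with probability at least $1-e^{-\lambda}$,
$$\sup_{h\in K}|\hat m(h)-\mathbb E\phi_h|\le C\Lambda\Big(v+\frac{w_v(K)+b\sqrt\lambda}{\sqrt N}\Big).$$

*Proof.* Assume $w_v(K)<\infty$. Choose $A$ with $K\subset A+vD$ and $w(A)\le w_v(K)+v$. Take $A_n$ from (T1), and let $K_n$ be its image under the metric projection onto $K$. This projection is a contraction fixing $K$, so $\operatorname{dist}(h,K_n)\le\operatorname{dist}(h,A_n)$ for $h\in K$.

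Let $n_0$ be least with $2^{n_0}\ge\lambda$, and $n_1$ greatest with $2^{n_1}\le N/64$. For $n_0\le n\le n_1$, let $\pi_nh$ be a nearest point to $h$ in $K_n$. Set $\pi_{n_0-1}h=0$. Then
$$\sum_{n=n_0}^{n_1}2^{n/2}\|h-\pi_nh\|\le C\big(w(A)+v\sqrt N\big).\tag{5}$$

Estimate the mean of each link $\phi_{\pi_nh}-\phi_{\pi_{n-1}h}$ by (T2) with parameter $4\cdot2^n$. Let $\hat m(h)$ be the sum of these estimates. There are at most $e^{2\cdot2^n}$ links at level $n$, so the total failure probability is at most $\sum_{n\ge n_0}e^{-2\cdot2^n}\le e^{-\lambda}$. When no estimate fails, the error is at most
$$\Lambda\|h-\pi_{n_1}h\|+\frac{C\Lambda}{\sqrt N}\sum_{n=n_0}^{n_1}2^{n/2}\|\pi_nh-\pi_{n-1}h\|.$$
The term $n=n_0$ in the sum is at most $b\sqrt{2\lambda}$. All other terms are controlled by (5), since $2^{n_1}\asymp N$. ∎

There are only finitely many chains, so a minimizer of $\hat m$ exists and can be chosen measurably.

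**Lemma 6 (local step).** Let $\kappa\le1/8$ be small enough. Let $s\ge4r$, $g\in F$ and $\lambda\ge1$. In each case below there is a procedure $\mathcal A_{g,s}$ that, whenever $\|g-f^*\|\le s$, has excess risk at most $s^2/16$ with probability at least $1-e^{-\lambda}$.

(a) The target is in $\mathcal Y_{\rm all}$, $N\ge W(r,u)^2/u^2$, and $N\ge C\lambda\big(1+\sigma^2\min(s,\Delta)^2/s^4\big)$.

(b) The target is in $\mathcal Y_{\rm reg}$, and $N\ge C(1+\sigma^2/s^2)(H(r)+\lambda)$.

*Proof.* Put $\phi_h=h(X)^2-2(Y-g(X))h(X)$, so that $\mathbb E\phi_h=\mathcal E(g+h)-\mathcal E(g)$. For $h,h'\in F_{g,2s}$, Hölder's inequality and (A) give
$$\|\phi_h-\phi_{h'}\|_{L_2}\le\|h-h'\|_{L_4}\|h+h'-2(Y-g)\|_{L_4}\le C(s+\sigma)\|h-h'\|.$$

(a) Apply Lemma 5 with $K=F_{g,s}$ and $v=us/r$. By (4), the uniform error is at most
$$C(s+\sigma)\Big(\frac{2us}{r}+\min(s,\Delta)\sqrt{\lambda/N}\Big).$$
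Since $(s+\sigma)us/r\le\kappa s^2$, this is at most $s^2/32$ for suitable constants. Output $g+\hat h$, where $\hat h$ minimizes $\hat m$. As $f^*-g\in K$, the excess risk is at most $s^2/16$.

(b) Halve the covering radius three times, using (4). This covers $F_{g,s}$ by at most $e^{3H(r)}$ balls of radius $s/8$, with centres in $F_{g,2s}$. Here $\mathcal E(f)=\|f-f^*\|^2$, so some centre $h$ has $\mathcal E(g+h)\le s^2/64$. By (T2) and a union bound, we can estimate $\mathbb E\phi_h$ within $s^2/64$ at every centre. Choose the centre with the smallest estimate. ∎

The next lemma makes the final bound independent of how large $F$ is.

**Lemma 7.** Suppose $H(r)<\infty$. Let $n=\lfloor H(r)/\log2\rfloor+1$, $b=2\cdot6^nr$ and $f_0\in F$. There is a subspace $E\subset\mathcal H$ with $\dim E\le n$ and $F\subset f_0+E+bD$.

*Proof.* First let $F$ be bounded. Choose $h_1,\dots,h_n\in F-f_0$ successively so that, with $E_i=\operatorname{span}(h_1,\dots,h_i)$,
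$$d_i:=\operatorname{dist}(h_i,E_{i-1})\ge\tfrac12\sup_{h\in F-f_0}\operatorname{dist}(h,E_{i-1}).$$
It suffices to show that $d:=\min_id_i<6^nr$. Suppose not.

For $x=\sum_j\alpha_jh_j$, the $i$th Gram–Schmidt coordinate gives $|\alpha_i|\le\|x\|/d+2\sum_{j>i}|\alpha_j|$. Hence $\sum_j|\alpha_j|\le3^n\|x\|/d$. So $\operatorname{conv}(0,h_1,\dots,h_n)$ contains an $n$-dimensional ball of radius $d3^{-n}/(n+1)\ge r$ about its barycentre. Comparing volumes gives $e^{H(r)}\ge2^n$, a contradiction.

For unbounded $F$, apply this to $F\cap(f_0+mD)$ for $m=1,2,\dots$. Take orthonormal bases of the resulting subspaces, padded with zeros, and pass to weak subsequential limits $e_1,\dots,e_n$. Bessel's inequality survives the limit. With $E=\operatorname{span}(e_i)$ and orthogonal projection $P_E$, every $h\in F-f_0$ satisfies
$$\|h\|^2-b^2\le\sum_i\langle h,e_i\rangle^2=\sum_i\langle P_Eh,e_i\rangle^2\le\|P_Eh\|^2.\qquad∎$$

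**Proof of the upper bounds in Theorems 1 and 2.** If $\Delta<r$, apply Lemma 6(a) once, with any $g$, $s=4r$ and $\lambda=t$.

Otherwise $\rho=r$. Since $u\le r/8$, (3) gives $r^2H(r)\le CW(r,u)^2$. In both theorems we may therefore assume
$$N\ge C(1+\sigma^2/r^2)(H(r)+t).\tag{6}$$

*Initialization.* Take $E$ and $b$ from Lemma 7, and let $f_0+\hat e$ be a least squares fit in $f_0+E$. Put $e^*=P_E(f^*-f_0)$ and $\xi=Y-f_0-e^*$. Then $\|\xi\|_{L_2}\le\sigma+b$ and $P_N(\hat e-e^*)^2\le P_N\xi^2$. By (T3) and Markov's inequality, with probability at least $1-\delta/2$,
$$\|f_0+\hat e-f^*\|\le4(\sigma+b)/\sqrt\delta.$$
Write $s_j=2^jr$. Let $J\ge2$ be least such that this bound is at most $s_J/2$. Then
$$J\le C\big(H(r)+t+\log(1+\sigma/r)\big).$$
Let $\tilde f_J$ be the metric projection of $f_0+\hat e$ onto $F$.

*Descent.* Fix in advance a maximal $s_j/2$-separated set $V_j\subset F$ for each $j$. For $j=J,\dots,2$, choose $g\in V_j$ within $s_j/2$ of $\tilde f_j$. Let $\tilde f_{j-1}$ be the output of $\mathcal A_{g,s_j}$, run on the same sample with $\lambda_j=H(r)+t+j$. The hypotheses of Lemma 6 follow from (6), the bound on $J$, and $j4^{-j}\le1$.

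At most $e^{H(r)}$ points of $V_j$ lie within $s_j$ of $f^*$, and they do not depend on the sample. All the corresponding local steps therefore succeed, except with probability $\sum_{j\ge2}\delta e^{-j}\le\delta/2$.

On this event, $\|\tilde f_j-f^*\|\le s_j/2$ implies $\mathcal E(\tilde f_{j-1})\le s_j^2/16$. By (1), this gives $\|\tilde f_{j-1}-f^*\|\le s_{j-1}/2$. By induction, $\mathcal E(\tilde f_1)\le r^2$. ∎

## 4. A sharp lower bound without noise

One exact real measurement can identify an element of an arbitrarily large finite set, so Fano's inequality does not apply directly. Convexity lets us superpose independent messages at geometrically decreasing scales. A related superposition appears in the sparse recovery bounds of [DIPW], and the entropy identity below is of the kind used for self-similar measures [FH].

**Theorem 8.** Let $F$ be convex and $\mu$ arbitrary. Suppose an estimator, not necessarily $F$-valued, sees $(X_i,f(X_i))_{i\le N}$ with $N\ge1$, and satisfies $\|\hat f-f\|\le\varepsilon$ with probability at least $3/4$ for every $f\in F$. If $s>4\varepsilon>0$, then every $4\varepsilon$-separated set $S\subset F$ of diameter at most $s$ satisfies
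$$\log|S|\le2N\log(s/\varepsilon).$$

*Proof.* We may assume $S$ is finite. Put $a=\varepsilon/s$. Let $Z_0,Z_1,\dots$ be independent and uniform on $S$, independently of the design. The random function
$$f=(1-a)\sum_{j\ge0}a^jZ_j$$
belongs to $\operatorname{conv}S\subset F$, and $\|f-Z_0\|\le\varepsilon$. So the estimator identifies $Z_0$ with probability at least $3/4$.

Fix the design and put $U=(f(X_i))_{i\le N}$. Its coordinates are bounded by some finite $B$. Moreover,
$$U=(1-a)(Z_0(X_i))_{i\le N}+aU',$$
where $U'$ has the law of $U$ and is independent of $Z_0$.

Let $g$ be an independent standard Gaussian vector in $\mathbb R^N$, and put $\mathcal I(v)=I(U;U+vg)$. The Gaussian channel bound gives $\mathcal I(v)\le\frac N2\log(1+B^2/v^2)$. By the chain rule,
$$\mathcal I(v)=I(Z_0,U';U+vg)=I(Z_0;U+vg)+\mathcal I(v/a).$$
Summing over $v=a,\dots,a^n$ gives
$$\frac1n\sum_{j=1}^nI(Z_0;U+a^jg)\le\frac N{2n}\log(1+B^2a^{-2n}).$$
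Mutual information is lower semicontinuous under convergence in law. Letting $n\to\infty$ yields
$$I(Z_0;U)\le N\log(1/a).$$
This holds for every design. Average over the design and apply Fano's inequality: $\frac34\log|S|\le N\log(1/a)+\log2$. Since $a<1/4$, the claim follows. ∎

The bound also holds with independent noise of any fixed law, since an estimator can add that noise itself.

**Proof of the lower bound in Theorem 2.** Let $N=N_{\rm reg}(r/8)$. By definition $N\ge t$, and Theorem 8 gives $H(r)\le2N\log16$.

If $\sigma>0$, use the targets $f(X)+(\sigma/2)\zeta$, with $\zeta$ an independent standard Gaussian. The divergence between the sample laws for $f$ and $f'$ is $2N\|f-f'\|^2/\sigma^2$. Apply (T5) to two points at distance $r/2$, and then to a packing of $F_{f,r}$:
$$\tfrac38t\le\frac{Nr^2}{2\sigma^2},\qquad\tfrac34H(r)\le\frac{2Nr^2}{\sigma^2}+\log2.$$
Since $t\ge1$, these four inequalities prove the claim. ∎

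## 5. The lower bound for arbitrary targets

We extract a geometric decomposition of the class from any successful procedure. Running the procedure on artificial data produces short lists of approximate minimizers, in the spirit of Benedek and Itai [BI]. Duality turns the lists into a Markov chain on $F$, along which the curvature terms of the loss telescope.

Let $\sigma>0$. Suppose a procedure with $N\ge t$ samples has accuracy $\varepsilon^2>0$ and confidence $1-\delta$ on $\mathcal Y_{\rm all}$. Put
$$\sigma_0=\frac\sigma{3L},\qquad\tau=\frac{\sigma_0}{\sqrt N}.$$
Fix $f\in F$, let $T=F-f$, and let $\Pi$ be the metric projection onto $T$. For $\theta\in\mathcal H$, let $P_\theta$ be the sample law of
$$Y=f(X)+\theta(X)+\sigma_0\zeta.$$
Then $f^*=f+\Pi\theta$ and $\mathrm{KL}(P_\theta\|P_{\theta'})=\|\theta-\theta'\|^2/(2\tau^2)$.

If $\|\theta\|\le\sigma_0$, this target is admissible, because $\|\theta-\Pi\theta\|\le\|\theta\|$ and $\|\zeta\|_{L_4}\le2$. The same holds with $\psi_2$ norms in the setting of Theorem 3.

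Define
$$\ell_\theta(x)=2\langle\theta,x\rangle-\|x\|^2,\qquad\Phi(\theta)=\max_{x\in T}\ell_\theta(x).$$
The excess risk of $f+x$ is $\Phi(\theta)-\ell_\theta(x)$. Let $\mathcal G_\theta$ be the set of $x\in T$ for which this is at most $\varepsilon^2$. From (1),
$$\|\Pi\theta\|^2\le\Phi(\theta)\le\|\theta\|^2,\qquad\|x\|\le\min(\|\Pi\theta\|+\varepsilon,\Delta)\quad(x\in\mathcal G_\theta).\tag{7}$$

**Lemma 9.** We have $\tau\min(\tau,\Delta)\le9\varepsilon^2$ and $\tau\sqrt t\,\min(\varepsilon,\Delta)\le6\varepsilon^2$.

*Proof.* Put $R=\tau\sqrt t/3\le\sigma_0$, and let $0<b<\min(R,\Delta/2)$. Choose the centre $f$ and a unit vector $v$ so that $f\pm bv\in F$. Then $\Phi(\pm Rv)\ge Rb$.

The divergence between $P_{Rv}$ and $P_{-Rv}$ is $2t/9<3t/8$. By (T5), the sets $\mathcal G_{Rv}$ and $\mathcal G_{-Rv}$ share a point $x$. Therefore
$$2Rb-2\varepsilon^2\le\ell_{Rv}(x)+\ell_{-Rv}(x)\le0.$$
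Thus $R\min(R,\Delta/2)\le\varepsilon^2$, which implies both claims. ∎

From now on the centre $f$ is again arbitrary.

**Lemma 10.** Let $\max(\varepsilon,\tau)\le R\le\sigma_0$ and $b=\min(2R,\Delta)$. There is a finite set $S\subset T\cap bD$, with $\log|S|\le CR^2/\tau^2$, having the following property. For every $x\in T$, some probability measure $p_x$ on $S$ satisfies
$$2R\,\big\|x-\mathbb E_{y\sim p_x}y\big\|+\mathbb E_{y\sim p_x}\|y\|^2\le\|x\|^2+2\varepsilon^2.\tag{8}$$

*Proof.* Let $Q$ be the law of $\hat f-f$ under $P_0$. For $\|\theta\|\le R$, (T5) gives
$$Q(\mathcal G_\theta)\ge q:=e^{-2R^2/\tau^2}.$$
By (7), all these sets lie in $bD$. We may therefore condition $Q$ on $bD$ and keep the inequality. Also $0\le\Phi(\theta)\le2Rb$.

Define
$$\chi(z)=\min\{1,(2+z/\varepsilon^2)_+\},\qquad\chi_\theta(x)=\chi(\ell_\theta(x)-\Phi(\theta)).$$
Then $\int\chi_\theta\,dQ\ge q$. Draw $y_1,\dots,y_m$ independently from $Q$, and let $\epsilon_i$ be independent random signs. Apply symmetrization, and then the contraction principle to the $\varepsilon^{-2}$-Lipschitz maps $z\mapsto\chi(z-\|y_i\|^2)$:
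$$
\begin{aligned}
\mathbb E\sup_{\|\theta\|\le R}\Big(\int\chi_\theta\,dQ-\frac1m\sum_i\chi_\theta(y_i)\Big)
&\le\frac2{m\varepsilon^2}\,\mathbb E\sup_{\|\theta\|\le R}\sum_i\epsilon_i\big(2\langle\theta,y_i\rangle-\Phi(\theta)\big)\\
&\le\frac{8Rb}{\varepsilon^2\sqrt m}.
\end{aligned}
$$
Since $R\ge\tau$, Lemma 9 gives
$$Rb\le2(R/\tau)^2\,\tau\min(\tau,\Delta)\le18\varepsilon^2R^2/\tau^2.\tag{9}$$
So the expected supremum is less than $q$ for some $m$ with $\log m\le CR^2/\tau^2$. Some realization $S=\{y_i\}$ then has $\sum_i\chi_\theta(y_i)>0$ for all $\|\theta\|\le R$. Consequently,
$$\max_{y\in S}\ell_\theta(y)\ge\Phi(\theta)-2\varepsilon^2\ge\ell_\theta(x)-2\varepsilon^2\qquad(\|\theta\|\le R,\ x\in T).$$

Fix $x$. The function $\mathbb E_{y\sim p}\ell_\theta(y)-\ell_\theta(x)$ is affine in each of $p$ and $\theta$. It depends on $\theta$ only through its projection onto the finite-dimensional span of $S\cup\{x\}$. By the minimax theorem, a single $p_x$ makes it at least $-2\varepsilon^2$ for all $\|\theta\|\le R$. Minimizing over $\theta$ gives (8). ∎

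**Proposition 11.** Let $\max(\varepsilon,\tau)\le R\le\sigma_0$, and let $S$ be the set from Lemma 10. There is a set $A$ such that
$$F_{f,\varepsilon}\subset\operatorname{conv}S+A+\frac{3\varepsilon^2}{\sigma_0}D,\qquad w(A)\le\frac{C\varepsilon^2}\tau\log\frac{2\sigma_0}R.$$

*Proof.* Let $J=\lfloor\log_2(\sigma_0/R)\rfloor$, and put $R_j=2^jR$ for $0\le j\le J$. Lemma 10 at radius $R_j$ gives a set $S_j\subset T$ and measures $p^j_x$, with $S_0=S$. Put
$$a_j(x)=x-\mathbb E_{y\sim p_x^j}y.$$

Given $x\in F_{f,\varepsilon}$, define a Markov chain by $x_{J+1}=x$ and $x_j\sim p^j_{x_{j+1}}$. This is possible because each $S_j$ lies in $T$, which is where we use that the procedure is $F$-valued. We have
$$x=\mathbb Ex_0+\sum_{j<J}\mathbb Ea_j(x_{j+1})+a_J(x).\tag{10}$$
The first term lies in $\operatorname{conv}S$. By (8), the last has norm at most $3\varepsilon^2/(2R_J)\le3\varepsilon^2/\sigma_0$.

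Apply (8) at each step and take expectations. The squared norms telescope:
$$2\sum_{j=0}^JR_j\,\mathbb E\|a_j(x_{j+1})\|\le\|x\|^2+2(J+1)\varepsilon^2\le2(J+2)\varepsilon^2.$$
Hence the middle term of (10) lies in $A=(J+2)\varepsilon^2\operatorname{conv}U$, where
$$U=\{0\}\cup\Big\{\frac{a_j(y)}{R_j\|a_j(y)\|}:\ 0\le j<J,\ y\in S_{j+1},\ a_j(y)\ne0\Big\}.$$
The set $U$ does not depend on $x$.

Put $k_j=R_j^2/\tau^2\ge4^j$. Level $j$ of $U$ has at most $e^{Ck_j}$ vectors, each of norm $1/R_j$. Thus, for $z>0$,
$$\mathbb P\Big(\max_{v\in U}G_v>z/\tau\Big)\le\sum_{j\ge0}e^{(C-z^2/2)k_j}.$$
Integrating from a large constant gives $w(U)\le C/\tau$. ∎

**Proof of the lower bound in Theorem 1.** Let $\varepsilon=\kappa r/(18L)$ and $N=N_{\rm all}(\varepsilon)$, which we may assume finite.

*Case $\sigma\le r$.* Here $u\ge\kappa r/2\ge4\varepsilon$. By (1) and Theorem 8, a maximal $u$-separated subset of $F_{f,r}$ has at most $e^{CN}$ points. Hence $W(r,u)\le Cr\sqrt N\le Cu\sqrt N$. Also $\rho^2t/u^2\le Ct\le CN$.

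*Case $\sigma>r$.* Here $\varepsilon\le\sigma_0$ and $u\ge\kappa r^2/(2\sigma)$. Apply Proposition 11 with $R=\max(\varepsilon,\tau)$. We have $Rb\le18\varepsilon^2$: this is immediate if $R=\varepsilon$, and follows from (9) if $R=\tau$. Therefore $w(S)\le CbR/\tau\le C\varepsilon^2/\tau$. As $f$ was arbitrary,
$$W\big(\varepsilon,3\varepsilon^2/\sigma_0\big)\le\frac{C\varepsilon^2}\tau\log(2+\sigma/r).$$
Our choice of $\varepsilon$ gives $3\varepsilon r/\sigma_0\le u$. Rescaling by (4),
$$W(r,u)\le Cu\sqrt N\log(2+\sigma/r).$$
Finally, Lemma 9 gives $\rho\sqrt t\le Cu\sqrt N$, and $t\le N$ by definition. ∎

## 6. Optimality of ERM

For subgaussian classes, a Gaussian prior removes the logarithm on subspaces of dimension at most $N$. Gaussian-width lower bounds for the simpler problem of mean estimation are due to Depersin and Lecué [DL].

**Proposition 12.** Let the class and targets be subgaussian as in Theorem 3, with $\mathcal H$ of any dimension. Suppose a procedure with $N\ge t$ samples has accuracy $\varepsilon^2$ and confidence $1-\delta$. Then for every $f\in F$ and every subspace $E\subset\mathcal H$ with $\dim E\le N$,
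$$\sigma\,w(P_EF_{f,\varepsilon})\le C\varepsilon^2\sqrt N.$$

*Proof.* Keep the notation of Section 5. Define $\Gamma:E\to\mathbb R^N$ by $\Gamma\theta=(\theta(X_i))_{i\le N}$. For unit $\theta$, we have $\mathbb E\exp(|\Gamma\theta|^2/L^2)\le2^N$. A $1/2$-net of size at most $5^N$ therefore shows that $\|\Gamma\|^2\le C_1N$ with probability at least $0.99$. Call such designs good.

Take the prior $\theta=\eta g$, where $g$ is standard Gaussian in $E$ and $\eta=\alpha\tau$. Choose the constant $\alpha\le0.1$ so that $\alpha^2C_1\le10^{-6}$. Then $\|\theta\|\le\sigma_0$ with probability at least $0.99$. Hence $\hat x=\hat f-f$ lies in $\mathcal G_\theta$ with probability at least $0.74$.

Put $V=\mathbb E\Phi(\theta)$. We claim that $V\le C\varepsilon^2$. Assume $V>\varepsilon^2$, and set $b=\min(\sqrt V,\Delta)$.

Given the design, write $\theta=m+z$, where $m$ is the posterior mean. Both terms are centred Gaussian. The vector $z$ is independent of the responses and has covariance at most $\eta^2I$. For a good design,
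$$\operatorname{Cov}(m)=\eta^4\Gamma^*(\eta^2\Gamma\Gamma^*+\sigma_0^2I)^{-1}\Gamma\preceq10^{-6}\eta^2I.$$
Since $\Phi$ is convex and $\Phi(0)=0$, for such a design
$$\mathbb E[\Phi(m)\mid\Gamma]\le\mathbb E\Phi(10^{-3}\eta g)\le10^{-3}V.$$

By (7), $\mathbb E\|\Pi\theta\|^2\le b^2$. Since $\nabla\Phi=2\Pi$, the Gaussian Poincaré inequality gives $\operatorname{Var}\Phi(\theta)\le4\eta^2b^2$. By the Markov and Chebyshev inequalities, the following hold together with probability at least $0.95$:
$$\Phi(m)\le V/10,\qquad\Phi(\theta)\ge V-20\eta b,\qquad\|\Pi\theta\|\le10b,\qquad\langle z,\hat x\rangle\le10\eta\|\hat x\|.$$

Take an outcome where these hold and $\hat x\in\mathcal G_\theta$. Then $\|\hat x\|\le11b$ by (7), and
$$V-20\eta b-\varepsilon^2\le\ell_\theta(\hat x)=\ell_m(\hat x)+2\langle z,\hat x\rangle\le V/10+220\eta b.$$
By Lemma 9, either $\tau\le3\varepsilon$ or $\tau\Delta\le9\varepsilon^2$. In both cases $\eta b\le9\varepsilon\sqrt V$, and the claim follows.

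Finally, $\Phi(\theta)\ge2\sup_{x\in F_{f,\varepsilon}}\langle\theta,x\rangle-\varepsilon^2$. Taking expectations gives $2\eta\,w(P_EF_{f,\varepsilon})\le V+\varepsilon^2$. ∎

**Proof of Theorem 3.** Put $\Psi(r)=W(r,0)+\min(r,\Delta)\sqrt t$. By (4), $\Psi(r)/r$ is nonincreasing.

If accuracy $\varepsilon^2$ is attainable, Lemma 9 and Proposition 12 with $E=\mathcal H$ give $\sigma\Psi(\varepsilon)\le C\varepsilon^2\sqrt N$. Hence $r_*\le C\varepsilon$.

The upper bound is the argument of [LM]. Put $r=2r_*$ and $\xi=Y-f^*(X)$. With probability at least $1-\delta$, (T3) holds on $\mathcal H$ and (T4) gives
$$Z:=\sup_{h\in F_{f^*,r}}|(P_N-\mathbb E)\xi h|\le Cr^2.$$
On this event ERM exists, by coercivity. Its error $h=\hat f-f^*$ satisfies $\|h\|^2\le2P_Nh^2\le4P_N\xi h$. Convexity gives $\mathbb E\xi h\le0$. Therefore
$$\mathcal E(\hat f)=\|h\|^2-2\mathbb E\xi h\le4(P_N-\mathbb E)\xi h\le4Z\max\Big(1,\frac{\sqrt{\mathcal E(\hat f)}}r\Big),$$
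and so $\mathcal E(\hat f)\le Cr^2$. ∎

## 7. Proof of Corollary 4

Covering $F$ by balls of radius $r$ gives
$$M(F,v)\le M(F,r)\sup_fM(F_{f,r},v).\tag{11}$$
Iterating and using (4), we get $M(F,r/2)\le M(F,2^{k-1}r)e^{kH(r)}$. A large fixed $k$ gives $H(r)\gtrsim r^{-p}$, and the reverse bound is immediate. Theorem 2 now gives
$$N_{\rm all}(r)\ge N_{\rm reg}(r)\asymp r^{-2-p}.$$

Dudley's inequality, applied to a maximal $u$-separated subset of $F_{f,r}$, gives
$$W(r,u)\lesssim\int_0^{2r}\max(u,v)^{-p/2}\,dv.$$
This has order $r^{1-p/2}$ for $p<2$ and $u^{1-p/2}$ for $p>2$. Since $u\asymp r^2$, Theorem 1 gives both upper bounds.

It remains to prove the lower bound for $p>2$. Let $N=N_{\rm all}(\varepsilon)$ and $v=N^{-1/p}$. Since $N\gtrsim\varepsilon^{-2-p}$, we have $v=o(\varepsilon)$. By (11), some $f$ has $\log M(F_{f,\varepsilon},v)\gtrsim N$.

Apply Proposition 11 with $R=\beta\sigma_0$, where $\beta\in(0,1)$ is fixed and $\varepsilon$ is small. Then $\log|S|\le C\beta^2N$. As $S\subset F-f$, Dudley's inequality gives
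$$w(S)\lesssim\int_0^\infty\min\big(\beta\sqrt N,z^{-p/2}\big)\,dz\lesssim\beta^{1-2/p}v\sqrt N.$$
Either $3\varepsilon^2/\sigma_0>v/4$, or (3) gives
$$v\sqrt N\lesssim\beta^{1-2/p}v\sqrt N+\varepsilon^2\sqrt N\log(2/\beta),$$
with constants independent of $\beta$. For small $\beta$, both alternatives give $v\lesssim\varepsilon^2$. That is, $N\gtrsim\varepsilon^{-2p}$. ∎

## 8. Two examples

In both examples $X$ is a standard Gaussian vector, and vectors are identified with linear functionals.

### 8.1 The gain over (2), and a correction to the source

Let $F=[-1,1]\times\eta B_2^d$ with $0<\eta\le u$. Then $W(r,u)\le Cr$ for every $d$. The width in (2) is at least $c\eta\sqrt d$, so the gain is unbounded.

The same class shows that Theorem C of [LM] is false as stated. That theorem bounds the minimax error below by a quarter of the diameter of the set of functions agreeing with the true one on the sample.

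Take $\eta=0.01$ and one noiseless observation, with $X=(X_0,X')$. Both points
$$\big(\pm1,\ (Y\mp X_0)X'/|X'|^2\big)$$
fit the observation. They belong to $F$ with probability tending to one as $d\to\infty$, uniformly in the target. So that diameter is at least $2$.

However, the projection of $(Y/X_0,0)$ onto $F$ has error at most $\eta(1+|\gamma|)$, where $\gamma$ is standard Cauchy. This is below $1/2$ with probability above $0.9$. The proof in [LM] lets the target depend on the sample. Theorem 8 supplies a valid replacement.

### 8.2 The logarithm cannot be replaced by a constant

Fix $J$, and take the integer $k_1$ sufficiently large in terms of $J$. Put $k_{j+1}=k_j^8$, $N=k_J$, $\sigma=\sqrt N$ and $\delta=1/4$.

Consider words $(z_1,\dots,z_l)$ with $z_i\in\{\pm1\}^{k_i}$. For $1\le j\le J$, give each word of length $j-1$ its own block of $k_j$ coordinates, called a block of level $j$. For a word $z$ of length $1\le l\le J$, let $x_z$ equal $z_j/k_j$ on the block of $(z_1,\dots,z_{j-1})$ for each $j\le l$, and zero elsewhere. Let $F=\operatorname{conv}\{x_z\}$. Note that $\|x_z\|^2\le2/k_1$.

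Choosing signs greedily shows that $w(F)\ge J\sqrt{2/\pi}$. There are at most $e^{2N}$ words, so moving each $x_z$ by at most $u$ changes the width by at most $2u\sqrt N$. For fixed $r\ge1$ we have $u\asymp N^{-1/2}$. Thus, for large $J$,
$$W(r,u)^2/u^2\gtrsim J^2N.$$

We now show that $3N$ samples give constant accuracy, independently of $J$. Put $\theta=\mathbb EYX$. Then $\|\theta\|^2\le CN$ and $\operatorname{Cov}(YX)\preceq CNI$. Since $\|x\|\le1$ on $F$, it suffices to maximize $\langle\theta,x_z\rangle$ up to an additive constant. Use three independent samples of size $N$.

*First sample.* For a block $B$ of level $j\ge2$, split the sample into $m=32k_{j-1}$ groups. In each group, take the inner product of the means of $YX_B$ over two disjoint halves. This has expectation $\|\theta_B\|^2$ and variance at most $C(m\|\theta_B\|^2+m^2k_j)$. Except with probability $e^{-m/8}$, the median over the groups has error at most
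$$\tfrac14\|\theta_B\|^2+Cm\sqrt{k_j}\le\tfrac14\big(\|\theta_B\|^2+k_j/J^2\big).$$
There are at most $2^{2k_{j-1}}$ blocks of level $j$, so with probability at least $0.95$ this holds for all blocks.

Flag the level-one block and every block whose estimate is at least $k_j/(2J^2)$. Each flagged block above level one has $\|\theta_B\|\ge1$, so at most $CN$ blocks are flagged. Each unflagged block has $\|\theta_B\|\le\sqrt{k_j}/J$, so it contributes at most $1/J$ to any $\langle\theta,x_z\rangle$.

*Second sample.* Let $\hat\theta$ be the sample mean of $YX$. For each flagged block $B$, form a candidate by appending $\operatorname{sign}\hat\theta_B$ to its word. Consider the last flagged block along an optimal word. Its candidate loses at most
$$1+2\|\hat\theta_B-\theta_B\|_{\ell_1}/k_j.$$
This has bounded conditional expectation, so it is at most $C$ with probability at least $0.95$.

*Third sample.* Select among the candidates using (T2). With probability at least $0.95$, this loses at most $C\sqrt{(\log N)/k_1}\le C$.

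Hence $N_{\rm all}(r_0)\le3N$ for an absolute constant $r_0$. Letting $J\to\infty$ shows that the lower bound in Theorem 1 must lose some unbounded factor.
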